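\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notations}[thm]{Conventions}

\begin{document}

\title{Logarithmic vector fields for complex $\vee$-systems in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:} Feigin and Veselov conjectured that the hyperplane
arrangement of any complex $\vee$-system is free. We prove part of this
conjecture. In dimension three we show that freeness follows from any one of
three explicit conditions, none of which asks the system to be real or its
weights to be positive. The result also holds for oriented $\vee$-systems with
identity. It rests on a combinatorial lower bound for the degrees of
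logarithmic vector fields, valid for all complex line arrangements, which
strengthens a bound of Dimca and Sernesi. The full conjecture is not settled
here.

\section{Introduction}

In \cite{V} Veselov introduced $\vee$-systems. These are the finite sets of
covectors for which
$$
F(x)=\sum_{\alpha}\alpha(x)^{2}\log\alpha(x)
$$
solves the generalized Witten-Dijkgraaf-Verlinde-Verlinde equations. Root
systems are the first examples. Configurations of the same kind, with or
without a metric, are met in:

\begin{itemize}
\item{} Frobenius manifolds, as the almost duals of Coxeter orbit spaces
\cite{D};
\item{} Flat logarithmic connections, as Dunkl systems \cite{CHL};
\item{} Polyhedral K\"ahler geometry, as singular sets of flat cone metrics on
projective space \cite{P,BPV}.
\end{itemize}

\noindent The structure they share is a multiplication
$$
\xi*\eta=\sum_{\alpha}\frac{\alpha(\xi)\alpha(\eta)}{\alpha(x)}\,v_{\alpha}
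$$
on the complement of the hyperplanes $\ker\alpha$, which is associative and has
the Euler field $E$ as its identity. Alkadhem and Feigin \cite{AF} expressed
associativity by linear algebra, as follows.

\begin{defn}\label{vee}\cite{V,FV,AF} i) An oriented $\vee$-system on a complex
vector space $V$ is a finite set of pairwise non-proportional covectors
$\alpha$, together with non-zero vectors $v_{\alpha}\in V$, such that for each
$\alpha$ and each plane $\Pi\subset V^{*}$ containing it
\begin{equation}\label{veecond}
\sum_{\beta\in\Pi}\alpha(v_{\beta})\beta=\lambda\alpha,\qquad
\sum_{\beta\in\Pi}\beta(v_{\alpha})v_{\beta}=\lambda v_{\alpha},
\end{equation}
for a number $\lambda=\lambda(\alpha,\Pi)$. We say that it has an identity if
\begin{equation}\label{unit}
\sum_{\alpha}\alpha(x)v_{\alpha}=x,\quad\forall x\in V.
\end{equation}
The weight of the hyperplane $H=\ker\alpha$ is $\alpha(v_{\alpha})\in\mathbb{C}$.

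\medskip

ii) A complex $\vee$-system is an oriented $\vee$-system for which the form
$\sum_{\alpha}\alpha\otimes\alpha$ is non-degenerate and $v_{\alpha}$ is the
vector dual to $\alpha$ with respect to it. Relation (\ref{unit}) is then
automatic.
\end{defn}

An arrangement $\mathcal A$ of hyperplanes in $V$ is called free if the module
$D(\mathcal A)$ of polynomial vector fields tangent to all its hyperplanes is
free over $\mathbb{C}[V]$. Feigin and Veselov \cite{FV} conjectured that the
arrangement of every complex $\vee$-system is free, together with all its
restrictions. They proved this for the known systems, by going through the
list, and for systems having enough polynomial parallel vector fields. The
first non-trivial dimension is three. There, de Borbon, Panov and Veselov
\cite{BPV} showed that the known list contains all irreducible real systems
with at most $27$ covectors. Their method depends on positivity, and they leave
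the complex case aside.

In this paper we prove freeness in dimension three under conditions which
involve no classification and no positivity of the weights. We regard
$\mathcal A$ as an arrangement of $N$ lines in $\mathbb{P}^{2}$. A point lying
on exactly two lines $H,H'$ is called double, and we then write $H\sim H'$. A
point $X$ lying on $m_{X}\geq 3$ lines is called multiple. We denote by $n_{H}$
the number of all intersection points on $H$, and by $t_{H}$ the number of
multiple ones.

\begin{thm}\label{main} Let $\mathcal A$ be the arrangement of a complex
$\vee$-system or, more generally, of an oriented $\vee$-system with identity,
on $\mathbb{C}^{3}$. Let $(a_{H})$ be the real parts of the weights, or any
other real solution of
\begin{equation}\label{weights}
(t_{H}-1)a_{H}+\sum_{H'\sim H}a_{H'}=1,\quad\forall H\in\mathcal A,
\qquad\quad\sum_{H}a_{H}=3.
\end{equation}
Put $k:=\max_{H}(n_{H}-1)$ and $u_{H}:=ka_{H}-1$. Then $\mathcal A$ is free in
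each of the following cases:

\medskip

i) $\sum_{H}\min(a_{H},1/k)>2$.

\medskip

ii) $2k<N$ and $\sum|u_{H}u_{H'}|<1$, where the sum is over the double points
$H\cap H'$ at which at least one of $u_{H},u_{H'}$ is negative.

\medskip

iii) $2k<N$ and $n_{H}=n_{H'}$ whenever $H\sim H'$.
\end{thm}

This falls short of the conjecture. We prove nothing when all three conditions
fail, and nothing in dimension greater than three.

The proof uses a statement about arbitrary line arrangements. Let
$r(\mathcal A)$ be the least degree of a homogeneous field in $D(\mathcal A)$
which is not a polynomial multiple of $E$ (the degree of a field is that of its
coefficients). We write $c_{+}:=\max(c,0)$.

\begin{thm}\label{bound} Let $\mathcal A$ be an arrangement of $N$ complex
lines, not all concurrent. For any real numbers $y_{H}\geq 0$,
\begin{equation}\label{ineq}
r(\mathcal A)\ \geq\ N-2-\sum_{H}y_{H}
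-\sqrt{\sum_{X}\Big(m_{X}-2-\sum_{H\ni X}y_{H}\Big)_{+}^{2}},
\end{equation}
where $X$ runs over the multiple points.
\end{thm}

A constant choice of $y_{H}$ gives the bound $r(\mathcal A)\geq 2N/m-2$ of
Dimca and Sernesi \cite{DS}, where $m$ is the largest multiplicity. Other
choices can give strictly more.

The paper is arranged as follows. In Section \ref{blowup} we deduce Theorem
\ref{bound} from the Bogomolov-Sommese vanishing theorem, and we turn it into a
combinatorial test for freeness. The use of logarithmic forms on a blow-up to
constrain line arrangements goes back to Hirzebruch \cite{H}, whose inequality
rests on the work of Bogomolov and Miyaoka.

In Section \ref{weightsection} we derive the equations (\ref{weights}), which
are known from \cite{P,BP,BPV}. We then show that they provide numbers $y_{H}$
for which (\ref{ineq}) is controlled by the characteristic polynomial.

In Section \ref{freeness} we combine these facts with a theorem of Abe \cite{A}
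to prove Theorem \ref{main}, and we give examples.

\section{Logarithmic vector fields and blow-ups}\label{blowup}

Here we prove Theorem \ref{bound}. We start with the notation and with the
criteria for freeness that will be needed.

\begin{notations}{\rm From now on $\mathcal A$ consists of $N$ lines which are
not all concurrent, so that $n_{H}\geq 2$ for every $H$. We write
$r=r(\mathcal A)$ and $k=\max_{H}(n_{H}-1)$. The reduced characteristic
polynomial is
$$
\chi(s):=s^{2}-(N-1)s+\sum_{p}(m_{p}-1)-(N-1),
$$
where $p$ runs over all intersection points, double or multiple. The letter $X$
is reserved for multiple points. The graded module
$D(\mathcal A)/\mathbb{C}[V]E$ defines a vector bundle $\mathcal T$ of rank two
on $\mathbb{P}^{2}$, whose twist $\mathcal T(j)$ has as sections the elements
of degree $j$. One has $c_{1}(\mathcal T)=1-N$ and
$c_{2}(\mathcal T(j))=\chi(j)$, and $\mathcal A$ is free if and only if
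$\mathcal T$ is a sum of line bundles (see \cite{Y}).}
\end{notations}

\begin{lem}\label{criteria} i) If $\chi(s)\leq 0$ for some real $s\leq r$, then
$\mathcal A$ is free.

ii) {\rm (Abe \cite{A})} For every line $H$ one has $\chi(n_{H}-1)\geq 0$, and
if equality holds then $\mathcal A$ is free.
\end{lem}

\begin{proof} Only the first claim, which is standard, needs an argument. The
polynomial $\chi$ has real roots $\rho\leq\rho'$, with $\rho\leq s\leq r$ and
$\rho+\rho'=N-1$. Hence $c_{1}(\mathcal T)^{2}\geq 4c_{2}(\mathcal T)$. By
Schwarzenberger's inequality \cite[Ch.~II, \S 1]{OSS}, $\mathcal T$ is not
stable, which means that $2r\leq N-1$. Therefore $\rho\leq r\leq\rho'$ and
$\chi(r)\leq 0$.

A non-zero section of $\mathcal T(r)$ has only isolated zeros, because $r$ is
minimal. Their number, counted with multiplicity, is $\chi(r)$. So there are
none, and $\mathcal T$ is an extension of two line bundles. On $\mathbb{P}^{2}$
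such an extension splits.
\end{proof}

Let $Y$ be the blow-up of $\mathbb{P}^{2}$ at the multiple points. We denote by
$h$ the pull-back of the class of a line, by $E_{X}$ the exceptional curves and
by $\tilde H$ the strict transforms. The divisor
$\Delta:=\sum\tilde H+\sum E_{X}$ has simple normal crossings, and
\begin{equation}\label{canonical}
K_{Y}+\Delta=(N-3)h-\sum_{X}(m_{X}-2)E_{X}.
\end{equation}
For $s\in\mathbb{R}$ and a real vector $y=(y_{H})$ define the classes
$$
M_{s}:=(N-2-s)h-\sum_{X}(m_{X}-2)E_{X},\qquad
P_{s,y}:=M_{s}-\sum_{H}y_{H}\tilde H .
$$
In the basis $h,E_{X}$,
\begin{equation}\label{coordinates}
P_{s,y}=\Big(N-2-s-\sum_{H}y_{H}\Big)h
-\sum_{X}\Big(m_{X}-2-\sum_{H\ni X}y_{H}\Big)E_{X}.
\end{equation}
A class $P=ch-\sum c_{X}E_{X}$ has $P^{2}=c^{2}-\sum c_{X}^{2}$ and
$P\cdot h=c$. Let $\mathcal C$ be the open cone $\{P^{2}>0,\ P\cdot h>0\}$. By
Riemann-Roch every class in $\mathcal C$ is big.\\

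{\bf Proof of Theorem \ref{bound}.} Let $\theta\in D(\mathcal A)$ have degree
$r$ and not be a multiple of $E$. It defines a non-zero section of
$T_{\mathbb{P}^{2}}(r-1)$. In an affine chart this section is a holomorphic
vector field tangent to the lines, so it vanishes at their intersection points.
A vector field which vanishes at a point lifts to the blow-up of that point,
and the lift is tangent to the exceptional curve. Thus we obtain a non-zero
section of $T_{Y}(-\log\Delta)\otimes{\mathcal O}((r-1)h)$.

Since $Y$ is a surface,
$$
T_{Y}(-\log\Delta)\cong\Omega^{1}_{Y}(\log\Delta)\otimes
{\mathcal O}(-K_{Y}-\Delta).
$$
By (\ref{canonical}), our section is therefore an injection
$$
{\mathcal O}(M_{r})\longrightarrow\Omega^{1}_{Y}(\log\Delta).
$$
The Bogomolov-Sommese theorem \cite[Cor.~6.9]{EV} says that a line bundle which
injects into $\Omega^{1}_{Y}(\log\Delta)$ has Iitaka dimension at most one.
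Hence $M_{r}$ is not big.

Now let all $y_{H}\geq 0$ and consider
$$
P':=\Big(N-2-r-\sum_{H}y_{H}\Big)h
-\sum_{X}\Big(m_{X}-2-\sum_{H\ni X}y_{H}\Big)_{+}E_{X}.
$$
By (\ref{coordinates}), $M_{r}-P'$ is a combination of the curves $\tilde H$
and $E_{X}$ with non-negative coefficients. So $P'$ is not big, and
$P'\notin\mathcal C$. This is the inequality (\ref{ineq}).\hfill$\square$\\

Comparing (\ref{ineq}) with (\ref{coordinates}), we record the form in which
the theorem will be applied:
\begin{equation}\label{use}
P_{s,y}\in\mathcal C\ \mbox{ and all }\ y_{H}\geq 0
\quad\Longrightarrow\quad s<r .
\end{equation}
To use it we need the intersection numbers of these classes.

\begin{lem}\label{numbers} Put $z_{H}:=s+1-n_{H}$. Then
$M_{s}\cdot\tilde H=-z_{H}$ and $\tilde H^{2}=1-t_{H}$. For $H\neq H'$, the
product $\tilde H\cdot\tilde H'$ is $1$ if $H\sim H'$ and $0$ otherwise.
Moreover,
\begin{equation}\label{msquare}
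M_{s}^{2}=4\chi(s)-3s^{2}+2Ns-\sum_{H}(n_{H}-1).
\end{equation}
\end{lem}

\begin{proof} Counting the lines which meet $H$ gives
$N-1=n_{H}+\sum_{X\in H}(m_{X}-2)$, and hence the first formula. The next two
are clear. For the last one we use $\sum_{p}m_{p}(m_{p}-1)=N(N-1)$ and
$\sum_{p}m_{p}=\sum_{H}n_{H}$, together with
$(m-2)^{2}=m(m-1)-4(m-1)+m$. They give
$$
\sum_{X}(m_{X}-2)^{2}=\sum_{p}(m_{p}-2)^{2}
=N^{2}-4\sum_{p}(m_{p}-1)+\sum_{H}(n_{H}-1).
$$
Subtracting this from $(N-2-s)^{2}$ we obtain (\ref{msquare}).
\end{proof}

A first consequence concerns Terao's conjecture, according to which freeness
depends only on the intersection lattice. It holds for the following lattices.

\begin{prop}\label{terao} Assume that $\chi(s)=(s-d_{1})(s-d_{2})$ with integers
$k<d_{1}\leq d_{2}$. If $\sigma:=\sum_{H}1/(n_{H}-1)$ satisfies
$$
0\leq(3-\sigma)(d_{1}-1)^{2}<4(d_{2}-d_{1}+1),
$$
then $\mathcal A$ is free.
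\end{prop}

\begin{proof} Take $s:=d_{1}-1\geq k\geq 1$ and $y_{H}:=z_{H}/(n_{H}-1)\geq 0$.
From Lemma \ref{numbers} and $t_{H}\leq n_{H}$,
$$
P_{s,y}^{2}\ \geq\ M_{s}^{2}+\sum_{H}\frac{z_{H}^{2}}{n_{H}-1}
=4\chi(s)-(3-\sigma)s^{2}>0 .
$$
Also $P_{s,y}\cdot h=2(N-1)-(1+\sigma)s\geq 2(d_{1}+d_{2})-4s>0$. By
(\ref{use}), $r\geq d_{1}$, and Lemma \ref{criteria} {\it i)} applies.
\end{proof}

\begin{rem}\label{remarks}{\rm {\it i)} Let $m\geq 3$ be the largest
multiplicity and $\tau$ the number of points where it is attained. For
$y_{H}=1-2/m$ the square root in (\ref{ineq}) vanishes, and we recover the bound
$r\geq 2N/m-2$ of \cite{DS}. For $y_{H}=1-2/(m-1)$ we get
$$
r\ \geq\ \frac{2(N-\sqrt{\tau})}{m-1}-2,
$$
which is larger whenever $\tau<N^{2}/m^{2}$.\\

{\it ii)} The Wiman arrangement has $45$ lines and no double points. It has
$120$, $45$ and $36$ points of multiplicity $3$, $4$ and $5$ respectively, so
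$\chi(s)=(s-19)(s-25)$. The bound of \cite{DS} is $r\geq 16$. With $y_{H}=4/15$,
Theorem \ref{bound} gives
$$
r\ \geq\ 31-\sqrt{120\cdot\tfrac{1}{25}+45\cdot\tfrac{196}{225}
+36\cdot\tfrac{25}{9}}=19 .
$$
This is sharp. By Lemma \ref{criteria} {\it i)}, it recovers the known freeness
of this arrangement from its multiplicities alone.}
\end{rem}

\section{Weights and the characteristic polynomial}\label{weightsection}

We now bring in the $\vee$-conditions. They enter only through the next Lemma,
whose short proof we include for completeness (compare \cite{P,BP,BPV}).

\begin{lem}\label{linear} The weights of an oriented $\vee$-system with
identity on $\mathbb{C}^{3}$ satisfy (\ref{weights}). So do their real parts.
\end{lem}

\begin{proof} In this proof $a_{H}$ denotes the complex weight. By
(\ref{unit}) the covectors span $V^{*}$, so the lines are not concurrent. The
trace of (\ref{unit}) is $\sum a_{H}=3$.

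Fix $H=\ker\alpha$ and let $\Pi$ be the plane of covectors vanishing at an
intersection point on $H$. If the point is double, (\ref{veecond}) gives
$\lambda(\alpha,\Pi)=a_{H}$. If it is a multiple point $X$, then the operator
$\gamma\mapsto\sum_{\beta\in\Pi}\gamma(v_{\beta})\beta$ on $\Pi$ has at least
three distinct eigenlines. It is therefore a scalar $a_{X}$, and its trace is
$2a_{X}=\sum_{H'\ni X}a_{H'}$.

By (\ref{unit}), $\alpha=\sum_{\beta}\alpha(v_{\beta})\beta$. Grouping the terms
by planes, we get
$$
1-a_{H}=\sum_{X\in H}(a_{X}-a_{H}).
$$
Consequently
$$
3-a_{H}=\sum_{X\in H}(2a_{X}-a_{H})+\sum_{H'\sim H}a_{H'}
=2(1-a_{H})+t_{H}a_{H}+\sum_{H'\sim H}a_{H'},
$$
which is (\ref{weights}). These equations have real coefficients, so they also
hold for the real parts.
\end{proof}

Let $T$ be the diagonal matrix with entries $t_{H}-1$, and $A$ the adjacency
matrix of the relation $\sim$. The equations (\ref{weights}) read
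$(T+A)a=\mathbf{1}$ and $\sum a_{H}=3$. On the other hand, by Lemma
\ref{numbers}, the intersection matrix of the curves $\tilde H$ is $-T+A$. The
two matrices differ in the relative sign of $A$, and we deal with this by
passing to absolute values. Below, $\langle\cdot,\cdot\rangle$ is the standard
scalar product and $|u|$ is the vector with entries $|u_{H}|$.

\begin{prop}\label{identity} Let $a$ be a real solution of (\ref{weights}), let
$s\in\mathbb{R}$ and put $u:=sa-\mathbf{1}$.

i) For every real vector $y$,
\begin{equation}\label{product}
P_{s,u}\cdot P_{s,y}=4\chi(s)+2\langle Au,y\rangle .
\end{equation}

ii) If $s\geq k$, then $P_{s,|u|}^{2}\geq 4\chi(s)$.

iii) If $s>0$, then
$$
P_{s,u}\cdot h=2(N-1-2s),\qquad
P_{s,|u|}\cdot h=2s\Big(\sum_{H}\min(a_{H},1/s)-2\Big)-2 .
$$
\end{prop}

\begin{proof} The vector $(T+A)\mathbf{1}$ has entries $n_{H}-1$. Hence
\begin{equation}\label{uz}
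(T+A)u=z,
\end{equation}
with $z$ as in Lemma \ref{numbers}. Since $T+A$ is symmetric, we also have
$\sum a_{H}(n_{H}-1)=\langle(T+A)a,\mathbf{1}\rangle=N$. It follows that
$$
\langle u,z\rangle=3s^{2}-2Ns+\sum_{H}(n_{H}-1),
$$
and (\ref{msquare}) becomes $M_{s}^{2}=4\chi(s)-\langle u,z\rangle$. By Lemma
\ref{numbers}, for any real vectors $y',y$,
\begin{equation}\label{bilinear}
P_{s,y'}\cdot P_{s,y}=4\chi(s)+\langle z,y'+y-u\rangle
-\langle Ty',y\rangle+\langle Ay',y\rangle .
\end{equation}

{\it i)} Take $y'=u$ in (\ref{bilinear}) and substitute $Tu=z-Au$, from
(\ref{uz}).

{\it ii)} Take $y'=y=|u|$. As $T$ is diagonal,
$\langle T|u|,|u|\rangle=\langle Tu,u\rangle
=\langle z,u\rangle-\langle Au,u\rangle$. Therefore
$$
P_{s,|u|}^{2}=4\chi(s)+2\langle z,|u|-u\rangle
+\langle A|u|,|u|\rangle+\langle Au,u\rangle .
$$
For $s\geq k$ all $z_{H}\geq 0$, so the second term is non-negative. The last
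two terms have a non-negative sum, because the entries of $A$ are non-negative.

{\it iii)} Use (\ref{coordinates}), the relation $\sum u_{H}=3s-N$, and
$|sa_{H}-1|=sa_{H}+1-2s\min(a_{H},1/s)$.
\end{proof}

\section{Freeness of $\vee$-systems}\label{freeness}

We first describe what a failure of freeness would imply on $Y$.

\begin{lem}\label{negative} Assume that (\ref{weights}) has a real solution $a$
and that $\mathcal A$ is not free. Then $\chi(k)\geq 1$ and, with
$u=ka-\mathbf{1}$,
$$
P_{k,|u|}^{2}\geq 4,\qquad P_{k,|u|}\cdot h\leq-2 .
$$
\end{lem}

\begin{proof} By Lemma \ref{criteria} {\it ii)}, the integer $\chi(k)$ is
positive. For $s\geq k$ let $P(s):=P_{s,|sa-\mathbf{1}|}$. This class depends
continuously on $s$, and $P(s)^{2}\geq 4\chi(s)$ by Proposition \ref{identity}
{\it ii)}. In particular $P(k)^{2}\geq 4$. Since $(P\cdot h)^{2}\geq P^{2}$ for
every class $P$, it remains to exclude $P(k)\in\mathcal C$.

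Suppose that $P(k)\in\mathcal C$. Relation (\ref{use}) shows that $k<r$ and that
$P(r)\notin\mathcal C$. Hence, for some $s\in(k,r]$, the class $P(s)$ lies on
the boundary of $\mathcal C$. For this $s$,
$$
4\chi(s)\leq P(s)^{2}=0 .
$$
By Lemma \ref{criteria} {\it i)}, $\mathcal A$ is free, contrary to our
assumption.
\end{proof}

{\bf Proof of Theorem \ref{main}.} By Lemma \ref{linear}, real solutions of
(\ref{weights}) exist. In the first two cases we assume that $\mathcal A$ is not
free and we contradict Lemma \ref{negative}.

{\it i)} By Proposition \ref{identity} {\it iii)}, the hypothesis says exactly
that $P_{k,|u|}\cdot h>-2$.

{\it ii)} Each double point contributes one term to each of the sums below. By
(\ref{product}),
\begin{align*}
P_{k,u}^{2}&=4\chi(k)+4\sum_{H\sim H'}u_{H}u_{H'},\\
P_{k,u}\cdot P_{k,|u|}&=4\chi(k)
+2\sum_{H\sim H'}\big(u_{H}|u_{H'}|+|u_{H}|u_{H'}\big).
\end{align*}
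A term can be negative only if one of $u_{H},u_{H'}$ is negative, and its
contribution is then at least $-4|u_{H}u_{H'}|$. Since $\chi(k)\geq 1$, the
hypothesis makes both products positive. Moreover
$P_{k,u}\cdot h=2(N-1-2k)\geq 0$, so $P_{k,u}\in\mathcal C$. The intersection
form is Lorentzian, so a class of positive square whose product with a class in
$\mathcal C$ is positive lies in $\mathcal C$. Thus $P_{k,|u|}\in\mathcal C$,
whereas $P_{k,|u|}\cdot h\leq-2$.

{\it iii)} Put $w_{H}:=1/(n_{H}-1)$. Since $w_{H}=w_{H'}$ whenever $H\sim H'$,
we have $(T+A)w=\mathbf{1}$. Also
$$
\sum_{H}w_{H}=\langle w,(T+A)a\rangle=\langle\mathbf{1},a\rangle=3 .
$$
So $w$ is a real solution of (\ref{weights}). It satisfies $w_{H}\geq 1/k$ for
all $H$, and therefore $\sum\min(w_{H},1/k)=N/k>2$. Case {\it i)}, applied to
$w$, completes the proof.\hfill$\square$\\

Only the solvability of (\ref{weights}) was used. The conclusion therefore
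holds for every complex arrangement with the same intersection lattice as
$\mathcal A$. We finish with two examples.

\begin{ex}{\rm {\it i)} For $t^{2}\neq 0,-1/2$, the complex $\vee$-system
$F_{3}(t)$ of \cite{FV} has the $13$ lines
$$
x_{i}=0,\qquad x_{i}\pm x_{j}=0,\qquad x_{1}\pm x_{2}\pm x_{3}=0 .
$$
The three coordinate lines have $n_{H}=4$ and contain no double points. The
other ten lines have $n_{H}=6$. Thus $k=5$ and Theorem \ref{main} {\it iii)}
applies, whatever the complex value of $t$. Here $\chi(s)=(s-5)(s-7)$.\\

{\it ii)} At $t^{2}=-1/2$ the coordinate lines drop out and the canonical form
vanishes. As observed in \cite{FV}, the remaining ten lines are not free, since
$\chi(s)=s^{2}-9s+26$. They all have $n_{H}=6$, so $a_{H}=1/5$ solves
$(T+A)a=\mathbf{1}$. However $\sum a_{H}=2$, and by the symmetry of $T+A$ every
solution has this sum. Hence (\ref{weights}) is not solvable, which reflects the
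absence of an identity.}
\end{ex}

It remains to say what is left of the conjecture in dimension three. By Theorem
\ref{main} {\it iii)}, a counterexample would have either a line with more than
$(N+1)/2$ intersection points, or a double point whose two lines carry
different numbers of intersection points. By Lemma \ref{negative}, the class
$-P_{k,|u|}$ would lie in $\mathcal C$ for every real solution of
(\ref{weights}). The Bogomolov-Sommese theorem does not exclude this, and we
have not been able to exclude it by other means.

\end{document}
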